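\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{esint}
\numberwithin{equation}{section}

\newtheorem{Def}{Definition}[section]
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Theorem}[Def]{Theorem}
\newtheorem{Remark}[Def]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\skp}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Navier-Stokes equations under a lower Ricci bound]{On well-posedness of the Navier-Stokes equations with $BMO^{-1}$ data under a lower Ricci bound}
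\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Koch-Tataru theorem on every complete Riemannian manifold with non-negative Ricci curvature, and more generally on every $\RCD(0,N)$ metric measure space. The Navier-Stokes equations for the Hodge Laplacian are globally well-posed for small data in $BMO^{-1}$, with a threshold depending only on $N$. The same holds on compact $\RCD(K,N)$ spaces. We assume no upper curvature bound, no lower volume bound and no smoothness. We then prove global existence of bounded solutions for large data on spaces that collapse to a two-dimensional limit.
\end{abstract}

\maketitle

\section{Introduction}

Koch and Tataru \cite{KT} solved the incompressible Navier-Stokes equations in $\R^n$ for all small data in $BMO^{-1}$. Their theorem is sharp in two ways. The problem is ill-posed in the larger space $\dot B^{-1}_{\infty,\infty}$ \cite{BP}, and uniqueness fails for large data \cite{CP}. The original proof relies on pointwise bounds for derivatives of the Oseen kernel, and on the fact that derivatives commute with the heat flow. Auscher and Frey \cite{AF} gave a second proof, through tent spaces and Hardy spaces (see also \cite{AV}), and applied it to a scalar model with rough coefficients. They proposed the Navier-Stokes equations in other geometries as a goal for such methods.

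We show here that a lower bound on the Ricci curvature is all the geometry one needs. On a complete manifold with $\Ric\ge0$, the theorem holds with a threshold that depends on the dimension alone. On a closed manifold with $\Ric\ge K$, the threshold depends in addition on $K\diam^2$. The proof applies to $\RCD$ spaces, so it also covers collapsed Gromov-Hausdorff limits, Alexandrov spaces and arbitrary convex domains of $\R^n$. The viscous term is the Hodge Laplacian. On closed manifolds with two-sided Ricci bounds we also treat the deformation Laplacian of \cite{EM}. See \cite{CCD} for a discussion of these two operators.

Earlier results on manifolds ask for more geometry and for better data. There is a theory in Morrey spaces on a fixed compact manifold \cite{Taylor}, in Lebesgue or Sobolev spaces on Lipschitz subdomains \cite{MT,MM}, and in Lebesgue spaces on non-compact manifolds of bounded geometry and negative curvature \cite{Pierfelice}. The closest work we know is \cite{CF}. It treats Morrey data, in particular on Ricci-flat manifolds with large volume growth or bounded geometry. Carleson norms are used for parabolic equations on uniform manifolds in \cite{KL}. We know of no earlier well-posedness result whose constants depend only on a lower Ricci bound, even for bounded data.

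The difficulty is that the nonlinearity is tested against the covariant derivative of a solution of the Stokes system. This derivative does not commute with the heat flow. A lower Ricci bound controls it in $L^2$, but in no $L^p$ with $p>2$ (Section \ref{sec:comments}). We therefore use nothing but $L^2$ information on it. The main tool is an embedding, Lemma \ref{lem:key}, which pairs the gradient of any form in the maximal regularity class with a Carleson measure. It takes the place of the energy identity of \cite{KT} and of the Hardy spaces of \cite{AF}. Several ingredients are borrowed. Carleson conditions on Whitney boxes and the use of Kolmogorov's inequality come from \cite{AF,HR}, and averaged non-tangential estimates for gradients go back to \cite{KP}.

Since the constants survive collapse, the estimates can be applied to large data. In the last section we prove that a space which looks two-dimensional above a small scale carries global bounded solutions with large energy. For thin Euclidean domains this phenomenon was found by Raugel and Sell \cite{RS}, and curved thin domains are treated in \cite{Miura}. Our hypothesis concerns only the volume of balls, and no fibration is needed.

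\section{The Koch-Tataru theorem under a lower Ricci bound}\label{sec:main}

We identify vector fields with $1$-forms and consider
\begin{equation}\tag{NSE}\label{NSE}
\partial_tu+\nabla_uu+Lu+dp=0,\qquad \delta u=0,\qquad u(0)=a,
\end{equation}
where $L=d\delta+\delta d$ and $\delta=d^*$ is minus the divergence. The underlying space $(X,\dd,m)$ is an $\RCD(K,N)$ space with $N<\infty$, not reduced to a point, and $m$ has full support. A reader interested in the smooth case may take a complete $N$-dimensional manifold with $\Ric\ge K$. We work in one of two cases:
\begin{itemize}
\item[(A)] $K=0$, and we set $T_0=\infty$;
\item[(B)] $K\le0$ and $X$ is compact, and we set $T_0=(\diam X)^2$.
\end{itemize}
All constants depend only on $N$ and, in case (B), on $KT_0$. We write $t_*=\min(t,T_0)$ and $V(x,r)=m(B(x,r))$. The norm and inner product of $L^2$ are $\|\cdot\|$ and $\skp{\cdot,\cdot}$, and $P_t$ is the scalar heat semigroup.

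We use the calculus of Gigli \cite{Gigli}. Let $\calV=H^{1,2}_H(T^*X)$ and $Dw=(dw,\delta w)$. Then $L$ is the self-adjoint operator of the closed form $\|Dw\|^2$ on $\calV$. On a convex domain with smooth boundary, this encodes the slip condition $u\cdot n=0$, $\iota_ndu=0$. The geometry enters only through the following known facts.

\begin{itemize}
\item[(G1)] $V(x,\lambda r)\lesssim\lambda^NV(x,r)$ for $\lambda\ge1$ (Bishop-Gromov, \cite{Sturm}).
\item[(G2)] Every $w\in\calV$ has a covariant derivative, and $\|\nabla w\|^2\le\|Dw\|^2+|K|\|w\|^2$. If $w$ is also bounded, then $|w|^2\in W^{1,2}$ and $d|w|^2(Z)=2\nabla w:(Z\otimes w)$ \cite[Sections 3.4 and 3.6]{Gigli}.
\item[(G3)] If $\chi$ is bounded and Lipschitz and $w\in\calV$, then $\chi w\in\calV$ and
\[
|D(\chi w)-\chi Dw|+|\nabla(\chi w)-\chi\nabla w|\lesssim|d\chi||w|.
\]
These are the Leibniz rules of \cite[Sections 3.4 and 3.5]{Gigli}, extended from test functions by approximation.
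\item[(G4)] $e^{-tL}df=dP_tf$ for $f\in W^{1,2}$ \cite{Gigli,Braun}. By duality, $\delta e^{-tL}=P_t\delta$.
\item[(G5)] $|e^{-tL}w|\le e^{|K|t}P_t|w|$, and $e^{-tL}$ is strongly continuous on $L^1$ (\cite{HSU} on manifolds, \cite{Braun} in general). For $t\le T_0$ the kernel of $P_t$ is at most $CV(x,\sqrt t)^{-1}e^{-\dd(x,y)^2/5t}$ \cite{LY,JLZ}.
\item[(G6)] In case (B), the first non-zero eigenvalue of the scalar Laplacian is at least $c/T_0$. This follows from the Poincar\'e inequality \cite{Rajala}.
\end{itemize}

The Leray projection $\Pb$ is the orthogonal projection of $L^2$ onto $\ker\delta$. By (G4) it commutes with $e^{-tL}$, and
\begin{equation}\label{leray}
(I-\Pb)e^{-tL}w=\int_t^\infty d\delta e^{-sL}w\,ds .
\end{equation}
Indeed, $\int_t^Rd\delta e^{-sL}\,ds=(I-\Pb)(e^{-tL}-e^{-RL})$ holds on $\ker\delta$ and on exact forms, hence on $L^2$, and $(I-\Pb)e^{-RL}\to0$ strongly. We put
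\[
Q_t=(I-\Pb)(I-e^{-tL}),\qquad Z_t=(\nabla e^{-tL})^*,\qquad S_t=\Pb Z_t .
\]
Fix $\nu=2N+2$. For $G\ge0$ and $\sigma>0$, we use the averages
\[
[G]_\sigma(x)=\int_XG\,\omega_{x,\sigma}\,dm,\qquad
\omega_{x,\sigma}(y)=\frac1{V(x,\sqrt\sigma)}\Big(1+\frac{\dd(x,y)}{\sqrt\sigma}\Big)^{-\nu}.
\]

\begin{Def}
For $G\ge0$ on $(0,\infty)\times X$, the Carleson norm is
\[
\|G\|_\calC=\sup_{x\in X,\ r>0}\ \frac1{V(x,r)}\int_0^{r^2}\!\!\int_{B(x,r)}G\,dm\,dt .
\]
Forms and tensors on $(0,T)\times X$ are extended by zero in time. For such a field $f$, set
\[
W(t,x)=(t,2t)\times B(x,\sqrt t),\qquad f^\sharp(t,x)=\esssup_{W(t,x)}|f| .
\]
The path space $\calE_T$ of $1$-forms and the space $\calY_T$ of $2$-tensors are given by the norms
\[
\|u\|_{\calE_T}=\|(u^\sharp)^2\|_\calC^{1/2},\qquad \|F\|_{\calY_T}=\|F^\sharp\|_\calC .
\]
\end{Def}

If $G$ vanishes for $t\ge T$, a covering argument shows that the radii $r\le\sqrt T$ give an equivalent norm. For almost every $(s,y)$, we have $|f(s,y)|\le f^\sharp(t,x)$ for almost every $(t,x)$ with $(s,y)\in W(t,x)$. These $(t,x)$ fill a fixed proportion of $(0,s)\times B(y,\sqrt s)$. Hence
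\begin{equation}\label{sup}
s^{1/2}|u(s,y)|\lesssim\|u\|_{\calE_T},\qquad s|F(s,y)|\lesssim\|F\|_{\calY_T}\qquad\text{a.e.}
\end{equation}
By \eqref{sup} and Fatou's lemma, both spaces are complete.

The initial data are functionals $a(\varphi)=\skp{a_0,\varphi}+\skp{a_1,D\varphi}$ on the forms $\varphi\in\calV$ with bounded support. Here $a_0,a_1$ are square integrable against $(1+\dd(o,\cdot))^{-k}\,dm$ for some point $o$ and some $k$. We call them tempered. By (G3), $a$ extends to those $\varphi\in\calV$ for which $\varphi$ and $D\varphi$ are square integrable against every polynomial weight. By Lemma \ref{lem:weighted} below, the formula $\skp{e^{-tL}a,\varphi}=a(e^{-tL}\varphi)$ then defines a form in a polynomially weighted $L^2$ space, and the semigroup law holds. We say that $a$ is divergence free if $\skp{e^{-tL}a,df}=0$ for all $t>0$ and all Lipschitz $f$ with bounded support. For $a_1=0$ this is the usual condition, by (G4).

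\begin{Def}
Let $0<T\le T_0$. The space $BMO_T^{-1}$ consists of the tempered $a$ for which
\[
\|a\|_{BMO^{-1}_T}=\big\|\one_{(0,T)}|e^{-tL}a|^2\big\|_\calC^{1/2}<\infty .
\]
\end{Def}

\begin{Remark}\label{rem:data}
(i) For $X=\R^n$ and $T=\infty$, this is the space of \cite{KT}.

(ii) Lemma \ref{lem:weighted} gives $\int_0^\sigma[|e^{-tL}a|^2]_\sigma\,dt\lesssim\sigma[|a|^2]_\sigma$. Therefore
\[
\|a\|_{BMO^{-1}_T}\lesssim\sup_{x\in X,\ r\le\sqrt T}\ r\Big(\fint_{B(x,r)}|a|^2\,dm\Big)^{1/2}\le\sqrt T\,\|a\|_\infty .
\]
In particular $L^n\subset BMO_T^{-1}$ if $V(x,r)\ge\theta r^n$ for $r\le\sqrt T$, with $n\ge2$ and $\theta>0$.

(iii) If $\beta$ is a bounded $2$-form, then $a=\delta\beta$ is divergence free and $\|a\|_{BMO^{-1}_T}\lesssim\|\beta\|_\infty$. This is the dual form of the bound for $Dz(0)$ in Lemma \ref{lem:backward}.
\end{Remark}

The Duhamel operator is defined by
\begin{equation}\label{defA}
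\skp{\calA(F)(t),\varphi}=\int_0^t\!\!\int_XF(s):\nabla e^{-(t-s)L}\Pb\varphi\,dm\,ds
\end{equation}
for $\varphi\in L^2$ with bounded support. A mild solution of \eqref{NSE} is a solution of
\begin{equation}\label{mild}
u(t)=e^{-tL}a+\calA(u\otimes u)(t).
\end{equation}

\begin{Theorem}\label{thm:main}
There are $\eps,C>0$, depending only on $N$ in case {\rm(A)} and on $N$ and $KT_0$ in case {\rm(B)}, with the following property. Let $0<T\le T_0$, and let $a$ be divergence free with $\|a\|_{BMO_T^{-1}}\le\eps$.
\begin{enumerate}
\item Equation \eqref{mild} has a unique solution with $\|u\|_{\calE_T}\le C\eps$. It is divergence free, it depends on $a$ in a Lipschitz way, and
\[
\|u\|_{\calE_T}+\sup_{0<t<T}t^{1/2}\|u(t)\|_\infty\lesssim\|a\|_{BMO^{-1}_T}.
\]
\item For each $\tau>0$, $e^{-\tau L}u(t)\to e^{-\tau L}a$ weak-$*$ in $L^\infty$ as $t\to0$. If $X$ is a smooth manifold, then for every divergence free $\varphi\in C_c^\infty$,
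\[
\skp{u(t),\varphi}=a(\varphi)+\int_0^t\big(\skp{u\otimes u,\nabla\varphi}-\skp{u,L\varphi}\big)\,ds .
\]
\item If $T=T_0$, the solution is global. In case {\rm(B)}, this means that it extends to a mild solution on $(0,\infty)$ which is bounded on $[T_0/2,\infty)\times X$.
\end{enumerate}
\end{Theorem}

It rests on the next estimate.

\begin{Theorem}\label{thm:bilinear}
Let $0<T\le T_0$ and $F\in\calY_T$. The integral in \eqref{defA} converges absolutely for every $t<T$, and
\begin{equation}\label{linear}
\|\calA(F)\|_{\calE_T}+\sup_{0<t<T}t^{1/2}\|\calA(F)(t)\|_\infty\lesssim\|F\|_{\calY_T}.
\end{equation}
Consequently $(u,v)\mapsto\calA(u\otimes v)$ is bounded from $\calE_T\times\calE_T$ to $\calE_T$.
\end{Theorem}

\begin{proof}
The lemmas quoted in this proof are proved in Section \ref{sec:tech}.

\smallskip\noindent
\textbf{Step 1} (Reductions). Since $(u\otimes v)^\sharp\le u^\sharp v^\sharp$, the Cauchy-Schwarz inequality gives $\|u\otimes v\|_{\calY_T}\le\|u\|_{\calE_T}\|v\|_{\calE_T}$. So only the linear statement needs a proof. Normalise $\|F\|_{\calY_T}=1$. Until Step 5 we assume that $F$ is bounded and has bounded support. Then
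\[
U(t)=\int_0^tZ_{t-s}F(s)\,ds,\qquad u(t)=\calA(F)(t)=\Pb U(t)
\]
are Bochner integrals in $L^2$.

\smallskip\noindent
\textbf{Step 2} (Carleson estimate without pressure). We claim that
\begin{equation}\label{U}
\int_0^\sigma[|U(t)|^2]_\sigma(x_0)\,dt\lesssim1\qquad(x_0\in X,\ \sigma\le2T_0).
\end{equation}
Let $\rho=\omega_{x_0,\sigma}^{-1/2}$, and let $g\in C_c^\infty((0,\sigma);L^2)$ have bounded support. Put
\begin{equation}\label{z}
z(s)=\int_s^\infty e^{-(t-s)L}g(t)\,dt,\qquad s\ge0,
\end{equation}
and
\begin{equation}\label{Phi}
\Phi=|\nabla z(0)|^2+|Dz(0)|^2+\int_0^\infty\big(|z'(s)|^2+|Lz(s)|^2\big)\,ds .
\end{equation}
Then $\int\skp{U,g}\,dt=\int_0^\sigma\skp{F,\nabla z}\,ds$. Cover $X$ by the balls $B_i=B(x_i,\sqrt\sigma)$, where $(x_i)$ is a maximal $\sqrt\sigma$-separated set. The balls $4B_i$ have bounded overlap, and $\rho$ is comparable to $\rho(x_i)$ on $4B_i$. We apply Lemma \ref{lem:key} on each $B_i$, then the Cauchy-Schwarz inequality, and then Lemma \ref{lem:backward}:
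\begin{align*}
\Big|\int\skp{U,g}\,dt\Big|
&\lesssim\sum_im(B_i)^{1/2}\Big(\int_{4B_i}\Phi\,dm\Big)^{1/2}\\
&\lesssim\Big(\int\rho^{-2}\,dm\Big)^{1/2}\Big(\int\rho^2\Phi\,dm\Big)^{1/2}
\lesssim\Big(\int\|\rho g\|^2\,dt\Big)^{1/2}.
\end{align*}
This gives \eqref{U} by duality.

\smallskip\noindent
\textbf{Step 3} (The pressure). We first show that
\begin{equation}\label{later}
\|e^{-sL}U(t)\|_\infty\lesssim s_*^{-1/2}\qquad(t<T,\ s\ge t).
\end{equation}
Let $U^t$ be the form $U$ associated with $\one_{(0,t)}F$. For $t<t'<t+s_*/2$ we have
\[
e^{-sL}U(t)=e^{-(t+s-t')L}U^t(t'),\qquad t'<2s_* .
\]
By \eqref{pt1}, $|e^{-sL}U(t)|^2\lesssim[|U^t(t')|^2]_s$. Moreover $\omega_{x,s}\approx\omega_{x,2s_*}$, since both are comparable to $m(X)^{-1}$ when $s>T_0$. Averaging in $t'$ and applying \eqref{U} to $U^t$ gives \eqref{later}.

Now let $t<\sigma\le T$. By \eqref{leray},
\[
u(t)=U(t)-Q_{2\sigma}U(t)-\int_{2\sigma}^\infty d\delta e^{-sL/2}\,e^{-sL/2}U(t)\,ds .
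\]
By \eqref{pt2} and \eqref{later}, the $L^\infty$ norm of the integrand is at most $Cs^{-1}e^{-cs/T_0}s_*^{-1/2}\lesssim s^{-3/2}$. So the integral is bounded by $C\sigma^{-1/2}$. Lemma \ref{lem:weighted} gives $[|Q_{2\sigma}U(t)|^2]_\sigma\lesssim[|U(t)|^2]_\sigma$. With \eqref{U}, we obtain
\begin{equation}\label{carl}
\big\|\one_{(0,T)}|u|^2\big\|_\calC\lesssim1 .
\end{equation}

\smallskip\noindent
\textbf{Step 4} (From averages to suprema). Fix $\tau<T$ and $x\in X$. Let $(t,y)\in W(\tau,x)$ with $t<T$. For $\tau/4<s_0<\tau/2$,
\begin{equation}\label{restart}
u(t)=e^{-(t-s_0)L}u(s_0)+\int_{s_0}^tS_{t-s}F(s)\,ds .
\end{equation}
By \eqref{pt1}, the square of the first term at $y$ is at most $C[|u(s_0)|^2]_\tau(x)$. The mean of this bound over $s_0$ is $C[G(\tau)]_\tau(x)$, where
\[
G(\tau,\cdot)=\one_{\{\tau<T\}}\fint_{\tau/4}^{\tau/2}|u(s,\cdot)|^2\,ds .
\]
By \eqref{carl} and Fubini's theorem, $\|G\|_\calC\lesssim1$.

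For the second term, set $f(\tau,\cdot)=F^\sharp(\tau/4,\cdot)+F^\sharp(\tau/2,\cdot)+F^\sharp(\tau,\cdot)$. Then $\|f\|_\calC\lesssim1$, and $\tau f(\tau,\cdot)\lesssim1$ by \eqref{sup}. For almost all $s\in(\tau/4,2\tau)$ and $y'\in X$,
\[
|F(s,y')|^2\le\fint_{B(y',\sqrt\tau/2)}f(\tau)^2\,dm .
\]
For $\sigma\ge\tau$, Fubini's theorem gives $[|F(s)|^2]_\sigma(y)\lesssim[f(\tau)^2]_\sigma(x)$. For $\sigma\le\tau$, Lemma \ref{lem:avg}(i) gives
\[
[|F(s)|^2]_\sigma(y)\lesssim\esssup_{B(y,\sqrt\tau)}|F(s)|^2+[|F(s)|^2]_\tau(y)\lesssim[f(\tau)^2]_\tau(x).
\]
We insert these bounds in \eqref{pt3} and integrate in $s$. At $y$, the second term of \eqref{restart} is at most
\[
C\sqrt\tau\,\sum_{j\ge0}2^{-j}[f(\tau)^2]_{4^j\tau}(x)^{1/2}.
\]
Since $\tau f^2\lesssim f$, the Cauchy-Schwarz inequality yields
\begin{equation}\label{whitney}
|u(t,y)|^2\lesssim[G(\tau)]_\tau(x)+\sum_{j\ge0}2^{-j}[f(\tau)]_{4^j\tau}(x)
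\end{equation}
for every such $t$ and almost every such $y$. By Lemma \ref{lem:avg}(iii), the right-hand side has Carleson norm at most $C\sum_j(1+j)2^{-j}$. It is also at most $C/\tau$, by Lemma \ref{lem:avg}(ii) and the bound on $f$. This proves \eqref{linear}.

\smallskip\noindent
\textbf{Step 5} (General $F$). Fix $t$ and $\varphi$, and let $\Xi(s)=\nabla e^{-(t-s)L}\Pb\varphi$. Let $E_k=(1/k,k)\times B(o,k)$. By \eqref{sup}, the previous steps apply to $\one_{E_k}|F|\,\Xi/|\Xi|$, taken to be zero where $\Xi=0$ or $s\ge t$. Letting $k\to\infty$ gives
\[
\int_0^t\!\!\int_X|F||\Xi|\,dm\,ds\lesssim t^{-1/2}\|\varphi\|_{L^1}.
\]
So \eqref{defA} converges absolutely and defines $\calA(F)(t)\in L^\infty$, with the required bound. By dominated convergence, $\calA(\one_{E_k}F)(t)\to\calA(F)(t)$ weak-$*$ for every $t$. Hence $\calA(F)^\sharp\le\liminf_k\calA(\one_{E_k}F)^\sharp$, and Fatou's lemma completes the proof.
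\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Step 4, with $F=0$ and $u(t)=e^{-tL}a$, shows that
\[
\|e^{-tL}a\|_{\calE_T}+\sup_{t<T}t^{1/2}\|e^{-tL}a\|_\infty\lesssim\|a\|_{BMO^{-1}_T}.
\]
Item (1) follows from Theorem \ref{thm:bilinear} and the contraction principle. The solution is divergence free because $\Pb\,df=0$.

We turn to (2). By (G5), $e^{-tL}$ is weak-$*$ continuous on $L^\infty$. So Step 5 extends the identity
\[
\calA(F)(t)=e^{-(t-s)L}\calA(F)(s)+\calA(\one_{(s,T)}F)(t),\qquad s<t,
\]
to all $F\in\calY_T$. Let $F=u\otimes u$. It suffices to treat $\tau<T$. For small $t$,
\[
e^{-\tau L}\calA(F)(t)=\calA(\one_{(0,t)}F)(t+\tau)=e^{-tL}\calA(\one_{(0,t)}F)(\tau).
\]
The forms $\calA(\one_{(0,t)}F)(\tau)$ are uniformly bounded, and they tend weak-$*$ to zero by dominated convergence. The first claim follows from the strong continuity of $e^{-tL}$ on $L^1$.

For the second claim, use $\Pb\varphi=\varphi$, $\Pb L\varphi=L\varphi$ and $e^{-tL}\varphi=\varphi-\int_0^te^{-sL}L\varphi\,ds$. This gives the asserted identity for the free evolution, and the corresponding linear identity for $\calA(\one_{E_k}F)$. We may let $k\to\infty$, because $F$ is locally integrable up to $t=0$ and $\|\calA(\one_{E_k}F)(s)\|_\infty\lesssim s^{-1/2}$.

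In case (A), item (3) is contained in (1). Case (B) is proved in Section \ref{sec:proofs}.
\end{proof}

\section{Technical results}\label{sec:tech}

\begin{Lemma}\label{lem:avg}
\begin{enumerate}
\item[(i)] The integrals of $\omega_{x,\sigma}(y)$ with respect to $y$ and with respect to $x$ are bounded. If $\sigma\approx\sigma'$ and $\dd(x,x')\lesssim\sqrt\sigma$, then $\omega_{x,\sigma}\approx\omega_{x',\sigma'}$. If $\sigma\le\tau\le\dd(x,y)^2$, then $\omega_{x,\sigma}(y)\lesssim\omega_{x,\tau}(y)$.
\item[(ii)] $\int_0^\sigma[G(t)]_\sigma(x)\,dt\lesssim\|G\|_\calC$.
\item[(iii)] For $j\ge0$, the function $(\tau,x)\mapsto[G(\tau)]_{4^j\tau}(x)$ has Carleson norm at most $C(1+j)\|G\|_\calC$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Items (i) and (ii) follow from (G1) and $\nu>2N$, by summing over dyadic annuli.

For (iii), let $B=B(x_0,r)$. We have
\[
\fint_B\omega_{x,\sigma}(y)\,dm(x)\lesssim\omega_{x_0,\max(\sigma,r^2)}(y).
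\]
For $\sigma\ge r^2$ this is the second statement of (i). For $\sigma\le r^2$, use the first statement when $y\in2B$ and the third when $y\notin2B$. It remains to estimate
\[
\int_0^{r^2}[G(\tau)]_{\max(4^j\tau,r^2)}(x_0)\,d\tau .
\]
Split $(0,r^2)$ at the points $4^{-k}r^2$, $1\le k\le j$. On each of the $j+1$ pieces, the scale is comparable to a fixed number $\sigma\ge r^2$, and (ii) applies.
\end{proof}

A positive function $\rho$ is called $t$-slow if $\log\rho$ is Lipschitz with constant at most $\nu t^{-1/2}$. It is then $t'$-slow for all $t'\le t$, and $1/\rho$ is $t$-slow too. The weights $\omega_{x,\sigma}^{\pm1/2}$ are $4\sigma$-slow. In the estimates below, truncation allows us to assume that $\rho$ and $1/\rho$ are bounded. Applying (G2) and (G3) to $\rho w$ gives
\begin{equation}\label{bochner}
\|\rho\nabla w\|\lesssim\|\rho Dw\|+t_*^{-1/2}\|\rho w\|\qquad(w\in\calV,\ \rho\ \text{$t$-slow}).
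\end{equation}

\begin{Lemma}\label{lem:weighted}
The operators
\[
e^{-tL},\qquad t^{1/2}De^{-tL},\qquad t_*^{1/2}\nabla e^{-tL},\qquad t^{1/2}dP_t,\qquad Q_t
\]
and their adjoints are bounded on $L^2(\rho^2\,dm)$, uniformly in $t>0$ and in the $t$-slow weight $\rho$.
\end{Lemma}

\begin{proof}
We use the perturbation method of Davies \cite{Davies}. The operator $L_\rho=\rho L\rho^{-1}$ is associated with the form $b(w,w')=\skp{D(\rho^{-1}w),D(\rho w')}$ on $\calV$. By (G3),
\[
|b(w,w')-\skp{Dw,Dw'}|\lesssim t^{-1/2}\big(\|Dw\|\|w'\|+\|w\|\|Dw'\|\big)+t^{-1}\|w\|\|w'\| .
\]
So $b+C/t$ is sectorial with a fixed angle, and its real part dominates $\frac12\|Dw\|^2$. Hence $e^{-tL_\rho}$ and $tL_\rho e^{-tL_\rho}$ are uniformly bounded on $L^2$, and so is $t^{1/2}De^{-tL_\rho}$. With (G3), this proves the first two bounds. The third follows from \eqref{bochner}. The fourth is the same argument for functions. Replacing $\rho$ by $1/\rho$ gives the adjoints.

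For $Q_t$, set $\Theta=\int_0^t\delta e^{-sL}w\,ds$. Then $\|\rho\Theta\|\lesssim t^{1/2}\|\rho w\|$ by the second bound, and $Q_tw=d\Theta$ by \eqref{leray}. Thus $\skp{d\Theta,df}=\skp{w-e^{-tL}w,df}$ for all $f\in W^{1,2}$. The choice $f=\rho^2\Theta$ gives
\[
\|\rho\,d\Theta\|\lesssim\|\rho(w-e^{-tL}w)\|+t^{-1/2}\|\rho\Theta\|\lesssim\|\rho w\| .\qedhere
\]
\end{proof}

The next lemma is our substitute for the Oseen kernel bounds.

\begin{Lemma}\label{lem:pointwise}
For $w,F\in L^2$ and $t>0$, we have almost everywhere
\begin{align}
|e^{-tL}w|&\lesssim[|w|^2]_t^{1/2},\label{pt1}\\
|d\delta e^{-tL}w|&\lesssim t^{-1}e^{-ct/T_0}[|w|^2]_t^{1/2},\label{pt2}\\
|S_tF|&\lesssim\int_t^\infty\sigma^{-3/2}[|F|^2]_\sigma^{1/2}\,d\sigma\qquad\text{if }t\le2T_0 .\label{pt3}
\end{align}
\end{Lemma}

\begin{proof}
For $t\le T_0$, \eqref{pt1} follows from (G5) and Jensen's inequality. For $t>T_0$, write $e^{-tL}=e^{-T_0L}e^{-(t-T_0)L}$. The last factor is a contraction on $L^2$, and $\omega_{x,t}\approx m(X)^{-1}$.

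By (G4), $d\delta e^{-tL}=e^{-tL/3}\,(dP_{t/3})\,(\delta e^{-tL/3})$. We apply \eqref{pt1} to the first factor and Lemma \ref{lem:weighted} to the other two. This gives \eqref{pt2} for $t\le T_0$. For $t>T_0$, the function $\delta e^{-tL/3}w$ has mean zero, and (G6) supplies the exponential factor.

Finally $Z_\sigma=e^{-\sigma L/2}Z_{\sigma/2}$, so \eqref{leray} gives $S_t=Z_t-\int_t^\infty d\delta Z_\sigma\,d\sigma$. By \eqref{pt1}, \eqref{pt2} and Lemma \ref{lem:weighted},
\[
|Z_tF|\lesssim t_*^{-1/2}[|F|^2]_t^{1/2},\qquad
|d\delta Z_\sigma F|\lesssim\sigma^{-1}e^{-c\sigma/T_0}\sigma_*^{-1/2}[|F|^2]_\sigma^{1/2}\lesssim\sigma^{-3/2}[|F|^2]_\sigma^{1/2}.
\]
For $t\le2T_0$, the first bound is dominated by the part $t<\sigma<2t$ of the integral in \eqref{pt3}.
\end{proof}

By approximation, \eqref{pt1} extends to $w$ in a polynomially weighted $L^2$ space.

\begin{Lemma}\label{lem:backward}
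Let $\sigma\le2T_0$, let $\rho$ be $\sigma$-slow, and let $g\in C_c^\infty((0,\sigma);L^2)$. Define $z$ and $\Phi$ by \eqref{z} and \eqref{Phi}. Then $z\in C^\infty([0,\infty);\Dom L)$ and
\[
\int_X\rho^2\Phi\,dm\lesssim\int_0^\sigma\|\rho g\|^2\,dt .
\]
\end{Lemma}

\begin{proof}
The formula $z(s)=\int_0^\infty e^{-tL}g(s+t)\,dt$ shows that $z$ is smooth with values in $L^2$. We have $Lz=g+z'$, which gives smoothness in $\Dom L$, and $z(s)=0$ for $s\ge\sigma$. Pairing the equation with $\rho^2z'$ and using (G3), we find
\[
\|\rho z'\|^2-\frac{d}{ds}\|\rho Dz\|^2\le C\sigma^{-1}\|\rho Dz\|^2+C\|\rho g\|^2 .
\]
Gronwall's lemma, applied backwards from $s=\sigma$, bounds $\|\rho Dz(0)\|^2$ and $\int\|\rho z'\|^2\,ds$. The equation then bounds $\int\|\rho Lz\|^2\,ds$. Since $\|\rho z(0)\|^2\le\sigma\int\|\rho z'\|^2\,ds$, the term $\nabla z(0)$ is controlled by \eqref{bochner}.
\end{proof}

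We come to the main lemma. The form $z$ is not required to solve any equation.

\begin{Lemma}\label{lem:key}
Let $B$ be a ball of radius $r$, with $r^2\le2T_0$. Let $z\in C^1([0,\infty);\Dom L)$ vanish for large times, and define $\Phi$ by \eqref{Phi}. Then
\[
\int_0^{r^2}\!\!\int_B|F||\nabla z|\,dm\,ds\lesssim\|F^\sharp\|_\calC\;m(B)^{1/2}\Big(\int_{4B}\Phi\,dm\Big)^{1/2}.
\]
\end{Lemma}

\begin{proof}
We first prove that, for $t\le r^2$ and $x\in X$,
\begin{equation}\label{box}
\fint_{W(t,x)}|\nabla z|^2\lesssim\fint_{B'}\Phi\,dm,\qquad B'=B(x,2\sqrt t).
\end{equation}
Let $\chi=\min\big(1,(2-\dd(x,\cdot)/\sqrt t)_+\big)$. For $s\in(t,2t)$, put $v=z(s)-z(0)$. Almost everywhere on $X$,
\begin{equation}\label{v}
|v|^2\le2t\int_0^\infty|z'|^2\,ds'\le2t\,\Phi .
\end{equation}
We have
\[
\|\chi Dv\|^2=\skp{Dz(s),\chi^2Dv}-\skp{Dz(0),\chi^2Dv}.
\]
By (G3), the first term differs from $\skp{Dz(s),D(\chi^2v)}=\skp{Lz(s),\chi^2v}$ by at most
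\[
Ct^{-1/2}\int\chi\,(|Dv|+|Dz(0)|)\,|v|\,dm .
\]
After absorbing the terms that contain $\chi Dv$, we get
\[
\|\chi Dv\|^2\lesssim\int_{B'}\big(|Dz(0)|^2+t|Lz(s)|^2+t^{-1}|v|^2\big)\,dm .
\]
Now apply (G2) to $\chi v$, and use $|K|\lesssim1/t$. This bounds $\int_{B(x,\sqrt t)}|\nabla v|^2\,dm$ by the same quantity. Add $\nabla z(0)$, use \eqref{v} and average over $s\in(t,2t)$. The result is \eqref{box}.

Let $\mu$ be the measure $\one_{(0,r^2)\times2B}\,F^\sharp\,dm\,dt$, and set
\[
h(t,x)=\Big(\fint_{B(x,2\sqrt t)}\Phi\,dm\Big)^{1/2}.
\]
By Fubini's theorem, (G1) and \eqref{box},
\[
\int_0^{r^2}\!\!\int_B|F||\nabla z|
\lesssim\int_0^{r^2}\!\!\int_{2B}\Big(\fint_{W(t,x)}|F||\nabla z|\Big)\,dm(x)\,dt
\lesssim\int h\,d\mu .
\]
The total mass of $\mu$ is at most $C\|F^\sharp\|_\calC\,m(B)$. Fix $\lambda>0$, and consider the balls $B(x,2\sqrt t)$ with $(t,x)\in(0,r^2)\times2B$ and $h(t,x)>\lambda$. They lie in $4B$. By Vitali's lemma there is a disjoint subfamily $B_i$, of radii $r_i$, such that each of these balls meets some $B_i$ with $\sqrt t\le r_i$. The corresponding points $(t,x)$ thus lie in $\bigcup_i(0,r_i^2]\times5B_i$. Therefore
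\[
\mu\{h>\lambda\}\lesssim\|F^\sharp\|_\calC\sum_im(B_i)\le\|F^\sharp\|_\calC\,\lambda^{-2}\int_{4B}\Phi\,dm .
\]
We conclude with the identity $\int_0^\infty\min(\alpha,\beta\lambda^{-2})\,d\lambda=2\sqrt{\alpha\beta}$.
\end{proof}

\section{Comments}\label{sec:comments}

We first explain why only $L^2$ bounds on $\nabla z$ are available. Consider the flat two-dimensional cone of total angle $2\pi\beta$, with $1/2<\beta<1$. It is an $\RCD(0,2)$ space. The function $f=r^{1/\beta}\cos(\theta/\beta)$ is harmonic, so $df$ is locally a steady solution of the heat equation for $L$. Its covariant derivative has size $r^{1/\beta-2}$, which is in $L^p$ near the vertex only for $p<2\beta/(2\beta-1)$. This exponent tends to $2$ as $\beta\to1$. See \cite{MV} for related smooth examples.

The same fact accounts for our choice of path space. As $\nabla z$ is only square integrable on Whitney boxes, it cannot be paired with a tensor that merely satisfies an $L^1$ Carleson condition. Taking suprema over these boxes costs nothing on the data, by \eqref{pt1}. In $\R^n$ the norm of $\calE_T$ dominates that of \cite{KT}, so the two solutions agree for small data.

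Next, a comparison with \cite{AF}. The singular part of the Duhamel term is handled there by a strong $L^1$ bound for a non-tangential maximal function, which calls for Hardy spaces. Lemma \ref{lem:key} needs only a weak type $(2,2)$ bound, because $\mu$ is both finite and Carleson. The Leray projection is never used on an unweighted space other than $L^2$.

Finally, we state what is left open. We do not treat non-compact spaces with $K<0$, where (G1) fails at large scales and the pressure integral in Step 3 is not controlled. We do not treat the no-slip condition, for which (G4) is false. The large data results below depend on collapse, and they say nothing about the regularity problem in $\R^3$.

\section{The collapsing case}\label{sec:collapse}

In this section we are in case (B). After rescaling, $\diam X=1$ and $m(X)=1$, so that $T_0=1$. Constants depend only on $N$ and $K$.

\subsection{Main results}

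\begin{Theorem}\label{thm:thin}
There are $\eps,C>0$ with the following property. Let $0<\kappa\le1$ and $h\ge0$, and assume that
\begin{equation}\label{vol}
V(x,r)\ge\kappa r^2\qquad\text{for all }x\in X\text{ and }h\le r\le1 .
\end{equation}
Let $a\in L^2$ be divergence free, and put $\Lambda=2+\|a\|^2/\kappa$. Suppose that, for some $\ell\in(0,1]$,
\[
\|a\|_{BMO^{-1}_{\ell^2}}\le\eps,\qquad h\le\ell\exp(-C\Lambda\log^2\Lambda).
\]
Then the solution of Theorem \ref{thm:main} extends to all positive times, and
\[
\|u(t)\|_\infty\le\ell^{-1}\exp(C\Lambda\log^2\Lambda)\qquad(t\ge\ell^2/2).
\]
\end{Theorem}

For small $h$ and fixed $\kappa$, one may take $\ell=\sqrt h$. The energy can then be as large as $c\,|\log h|/\log^2|\log h|$. This is less than what is known for thin product domains, but \eqref{vol} is the only structure we assume.

\begin{Cor}\label{cor:thin}
\begin{enumerate}
\item If \eqref{vol} holds with $h=0$, every divergence free $a\in L^2$ has a global mild solution that is bounded on $[t,\infty)\times X$ for each $t>0$.
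\item Let $X_i$ be compact $\RCD(K,N)$ spaces of diameter and mass one. Suppose that they converge in the measured Gromov-Hausdorff sense to a space satisfying \eqref{vol} with $h=0$. Then, for every $R$, there is $i_0$ such that for $i\ge i_0$ every divergence free $a$ on $X_i$ with $\|a\|_\infty\le R$ has a global bounded mild solution.
\end{enumerate}
\end{Cor}

Item (1) applies to compact Alexandrov surfaces. Item (2) applies to Berger spheres collapsing to $S^2$, and to the Ricci-flat K3 surfaces of \cite{GW}, whose curvature is unbounded along the collapse.

On divergence free fields, the deformation Laplacian $-2\operatorname{div}\operatorname{Def}$ equals $L-2\Ric$. So on Ricci-flat manifolds, compact or not, it gives the same equation \eqref{NSE}. More generally, we have the following.

\begin{Theorem}\label{thm:def}
Let $X$ be a closed Riemannian manifold with $|\Ric|\le|K|$, and replace $L$ by $L-2\Ric$ in \eqref{NSE}. There is $T_1=T_1(N,K)\in(0,1]$ such that item {\rm(1)} of Theorem \ref{thm:main} holds for $T\le T_1$, and the solution is global if $T=T_1$. Theorem \ref{thm:thin} and Corollary \ref{cor:thin} also hold for such manifolds.
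\end{Theorem}

\subsection{Bounded solutions}

By \eqref{pt3}, $\|S_tF\|_\infty\lesssim t^{-1/2}\|F\|_\infty$ for $t\le1$. The contraction principle in $L^\infty$ therefore gives, for each bounded divergence free datum, a unique bounded mild solution. It can be continued for as long as
\[
M(t)=\sup_{0\le s\le t}\|u(s)\|_\infty
\]
stays finite. For $0<t-s\le1$, we have
\begin{equation}\label{step}
\|u(t)-e^{-(t-s)L}u(s)\|_\infty\le C(t-s)^{1/2}M(t)^2 .
\end{equation}
With (G5), this gives $M(t)\le e^{|K|(t-s)}M(s)+C(t-s)^{1/2}M(t)^2$. So $M$ is continuous.

The functional $\varphi\mapsto\skp{u\otimes u,\nabla\Pb\varphi}$ belongs to $L^2_{loc}(dt;\calV')$. Hence $u$ is the variational solution of the linear equation with this right-hand side, and $u\in L^2_{loc}(dt;\calV)$. By (G2), $2\skp{u\otimes u,\nabla u}=\skp{u,d|u|^2}=0$. Thus
\begin{equation}\label{energy}
\|u(t)\|^2+2\int_0^t\|Du\|^2\,ds=\|u(0)\|^2 .
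\end{equation}

\begin{Lemma}\label{lem:double}
There is $c_0\in(0,1/2]$ with the following property. Let $t_0<t_1$, and suppose that $M:=M(t_1)\ge1$ and $M(t_0)\le M/2$. Put $\tau=c_0M^{-2}$. Then there is an interval $I\subset(t_0,t_1)$ of length $\tau$ such that
\[
\|e^{-\tau L}u(s)\|_\infty\ge M/2\qquad(s\in I).
\]
\end{Lemma}

\begin{proof}
Choose $c_0$ so that, for $t\le t_1$ and $t-s\le2\tau$, the right-hand side of \eqref{step} is at most $M/8$, and $e^{-(t-s)L}$ has norm at most $9/8$ on $L^\infty$. Pick $t\in(t_0,t_1]$ with $\|u(t)\|_\infty>3M/4$. Then $t>t_0+2\tau$, since otherwise \eqref{step} would give $\|u(t)\|_\infty\le9M/16+M/8$. For $s\in I=(t-2\tau,t-\tau)$, \eqref{step} gives
\[
\frac{5M}8\le\|e^{-(t-s)L}u(s)\|_\infty\le\frac98\,\|e^{-\tau L}u(s)\|_\infty .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(3), Theorem \ref{thm:thin} and Corollary \ref{cor:thin}}\label{sec:proofs}

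\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(3)} in case {\rm(B)}]
Restart the solution at time $1/2$, where $\|u\|\le\|u\|_\infty\lesssim\eps$. Suppose that $M(t)$ reaches the value $1$. By Lemma \ref{lem:double}, there is $s$ with $\|e^{-c_0L}u(s)\|_\infty\ge1/2$. On the other hand, \eqref{pt1}, (G1) and \eqref{energy} give $\|e^{-c_0L}u(s)\|_\infty\lesssim\|u(s)\|\lesssim\eps$. This is impossible for small $\eps$. So $M$ stays below $1$, and the solution is global.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thin}]
The Picard iterates $u_k$ for \eqref{mild} on $(0,\ell^2)$ satisfy $\|u_k(t)\|_\infty\lesssim\eps t^{-1/2}$. Since $S_t$ has norm at most $Ct^{-1/2}$ on $L^2$,
\[
\|u_{k+1}(t)\|\le\|a\|+C\eps\int_0^t(t-s)^{-1/2}s^{-1/2}\|u_k(s)\|\,ds .
\]
For small $\eps$, this gives $\|u(t)\|\le2\|a\|$ on $(0,\ell^2)$. We move the time origin to $\ell^2/2$. Then $u$ is a bounded solution, $\|u(0)\|^2\le4\kappa\Lambda$, and $\|u(0)\|_\infty\le M_0:=A\Lambda/\ell$. Here $A\ge1$ is a large constant, chosen below.

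The idea is that each doubling of $M(t)$ dissipates a fixed amount of energy. Let $J$ be an integer such that
\begin{equation}\label{range}
2^JM_0\,h\le\sqrt{c_0},
\end{equation}
and suppose that $M(t)$ reaches $2^JM_0$. Let $t_0=0$, and for $1\le k\le J$ let $t_k$ be the first time at which $M(t)=2^kM_0$. Fix $k$, write $M=2^kM_0$, and let $\tau$ and $I\subset(t_{k-1},t_k)$ be given by Lemma \ref{lem:double}. By \eqref{range}, $\sqrt\tau\ge h$. So \eqref{pt1} and \eqref{vol} give, for $\tau\le\sigma\le1$ and $w\in\calV$,
\[
\|e^{-\sigma L}w\|_\infty\lesssim(\kappa\sigma)^{-1/2}\|w\|,\qquad
\|Le^{-\sigma L}w\|_\infty\lesssim(\kappa\sigma)^{-1/2}\|Le^{-\sigma L/2}w\|\lesssim\kappa^{-1/2}\sigma^{-1}\|Dw\| .
\]
Let $\theta=A\Lambda M^{-2}$, so that $\tau\le\theta\le1$. As in the inequality of Brezis and Gallou\"et \cite{BG}, we write
\[
e^{-\tau L}=e^{-\theta L}+\int_\tau^\theta Le^{-\sigma L}\,d\sigma .
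\]
For almost every $s\in I$, we obtain
\[
\frac M2\le CA^{-1/2}M+C\kappa^{-1/2}\|Du(s)\|\log\frac{A\Lambda}{c_0}.
\]
Take $A$ so large that the first term on the right is at most $M/4$. Squaring and integrating over $I$ gives
\begin{equation}\label{cost}
\int_I\|Du\|^2\,ds\ge\frac{c\,\kappa}{\log^2(A\Lambda/c_0)} .
\end{equation}
The intervals $I$ for different $k$ are disjoint. By \eqref{energy}, $J\le C_1\Lambda\log^2\Lambda$.

Now let $J$ be the smallest integer above $C_1\Lambda\log^2\Lambda$. If the constant $C$ in the theorem is large enough, the hypothesis on $h$ implies \eqref{range}. Hence $M(t)$ never reaches $2^JM_0$, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:thin}]
In (1), Remark \ref{rem:data}(ii) gives
\[
\|a\|_{BMO^{-1}_{\ell^2}}^2\lesssim\kappa^{-1}\sup_x\int_{B(x,\ell)}|a|^2\,dm .
\]
This tends to zero with $\ell$, because $m$ has no atoms and $X$ is compact. So Theorem \ref{thm:thin} applies for all small $\ell$.

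For (2), realise the convergence in a common compact metric space, and let $m_\infty$ be the limit measure. If $x_i\to x$ and $r_i\to r>0$, then
\[
\liminf_im_i(B(x_i,r_i))\ge m_\infty(B(x,r/2))\ge\kappa r^2/4 .
\]
By compactness, for each $h>0$ the spaces $X_i$ eventually satisfy \eqref{vol} with $\kappa/8$ in place of $\kappa$. We take $\ell=c/(1+R)$ and then $h$ small in terms of $R$ and $\kappa$. Theorem \ref{thm:thin} applies. On $(0,\ell^2)$, the solution is the bounded one given by the $L^\infty$ theory, by uniqueness in the ball of $\calE_{\ell^2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:def}}

The integral equation \eqref{mild} acquires the term
\[
\calR u(t)=2\int_0^te^{-(t-s)L}\Pb\Ric u(s)\,ds .
\]
By \eqref{leray}, \eqref{pt1} and \eqref{pt2}, the norm of $e^{-tL}\Pb$ on $L^\infty$ is at most $C\log(2/t)\lesssim t^{-1/4}$ for $t\le1$. With \eqref{sup}, this gives $\|\calR u(t)\|_\infty\lesssim t^{1/4}\|u\|_{\calE_T}$. Therefore
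\[
\|\calR u\|_{\calE_T}\lesssim T^{3/4}\|u\|_{\calE_T},\qquad
\sup_{t<T}\|\calR u(t)\|\lesssim T\sup_{t<T}\|u(t)\| .
\]
For $T\le T_1$ with $T_1$ small, the contraction argument and the $L^2$ bound on the iterates are unchanged.

The right-hand side of \eqref{step} gains a term $C(t-s)^{3/4}M(t)$. So Lemma \ref{lem:double} holds with a smaller $c_0$. In \eqref{energy}, $\|Du\|^2$ is replaced by
\[
2\|\operatorname{Def}u\|^2=\|Du\|^2-2\skp{\Ric u,u}.
\]
In particular the energy is still non-increasing. The proof of global existence for small data then applies, after restarting at time $T_1/2$.

In the proof of Theorem \ref{thm:thin}, replace $\ell$ by $\min(\ell,\sqrt{T_1})$. Since $M\ge A\Lambda$, we have $\tau\|u(s)\|^2\le4c_0\kappa/(A^2\Lambda)$. So \eqref{cost} gives
\[
2\int_I\|\operatorname{Def}u\|^2\,ds\ge\frac{c\,\kappa}{\log^2(A\Lambda/c_0)}-\frac{8|K|c_0\kappa}{A^2\Lambda}.
\]
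The constant $c$ does not depend on $A$. For $A$ large, the second term is at most half of the first, uniformly in $\Lambda\ge2$. The rest of the argument, and the proof of Corollary \ref{cor:thin}, are the same. \qed

{\small
\begin{thebibliography}{99}

\bibitem{AF} P.~Auscher and D.~Frey. {\em On the well-posedness of parabolic equations of Navier-Stokes type with $BMO^{-1}$ data.} J. Inst. Math. Jussieu, 16:947--985, 2017. arXiv:1412.8407.

\bibitem{AV} P.~Auscher and I.~Vasilyev. {\em On the use of tent spaces for solving PDEs: a proof of the Koch-Tataru theorem.} arXiv:2109.04123, 2021.

\bibitem{BP} J.~Bourgain and N.~Pavlovi\'c. {\em Ill-posedness of the Navier-Stokes equations in a critical space in 3D.} J. Funct. Anal., 255:2233--2247, 2008.

\bibitem{Braun} M.~Braun. {\em Heat flow on 1-forms under lower Ricci bounds. Functional inequalities, spectral theory, and heat kernel.} J. Funct. Anal., 283, 2022. arXiv:2010.01849.

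\bibitem{BG} H.~Brezis and T.~Gallou\"et. {\em Nonlinear Schr\"odinger evolution equations.} Nonlinear Anal., 4:677--681, 1980.

\bibitem{CCD} C.H.~Chan, M.~Czubak and M.M.~Disconzi. {\em The formulation of the Navier-Stokes equations on Riemannian manifolds.} J. Geom. Phys., 121:335--346, 2017.

\bibitem{CF} V.~Chaves-Santos and L.C.F.~Ferreira. {\em Well-posedness for the Navier-Stokes equations in Morrey spaces on non-compact manifolds.} arXiv:2603.19102, 2026.

\bibitem{CP} M.P.~Coiculescu and S.~Palasek. {\em Non-uniqueness of smooth solutions of the Navier-Stokes equations from critical data.} arXiv:2503.14699, 2025.

\bibitem{Davies} E.B.~Davies. {\em Heat kernels and spectral theory.} Cambridge University Press, 1989.

\bibitem{EM} D.G.~Ebin and J.~Marsden. {\em Groups of diffeomorphisms and the motion of an incompressible fluid.} Ann. of Math. (2), 92:102--163, 1970.

\bibitem{Gigli} N.~Gigli. {\em Nonsmooth differential geometry. An approach tailored for spaces with Ricci curvature bounded from below.} Mem. Amer. Math. Soc., 251(1196), 2018.

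\bibitem{GW} M.~Gross and P.M.H.~Wilson. {\em Large complex structure limits of K3 surfaces.} J. Differential Geom., 55:475--546, 2000.

\bibitem{HSU} H.~Hess, R.~Schrader and D.A.~Uhlenbrock. {\em Kato's inequality and the spectral distribution of Laplacians on compact Riemannian manifolds.} J. Differential Geom., 15:27--37, 1980.

\bibitem{HR} T.~Hyt\"onen and A.~Ros\'en. {\em On the Carleson duality.} Ark. Mat., 51:293--313, 2013.

\bibitem{JLZ} R.~Jiang, H.~Li and H.~Zhang. {\em Heat kernel bounds on metric measure spaces and some applications.} Potential Anal., 44:601--627, 2016.

\bibitem{KP} C.E.~Kenig and J.~Pipher. {\em The Neumann problem for elliptic equations with non-smooth coefficients.} Invent. Math., 113:447--509, 1993.

\bibitem{KL} H.~Koch and T.~Lamm. {\em Parabolic equations with rough data.} arXiv:1310.3658, 2013.

\bibitem{KT} H.~Koch and D.~Tataru. {\em Well-posedness for the Navier-Stokes equations.} Adv. Math., 157:22--35, 2001.

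\bibitem{LY} P.~Li and S.-T.~Yau. {\em On the parabolic kernel of the Schr\"odinger operator.} Acta Math., 156:153--201, 1986.

\bibitem{MV} L.~Marini and G.~Veronelli. {\em The $L^p$-Calder\'on-Zygmund inequality on non-compact manifolds of positive curvature.} arXiv:2011.13025, 2020.

\bibitem{MM} M.~Mitrea and S.~Monniaux. {\em The nonlinear Hodge-Navier-Stokes equations in Lipschitz domains.} Differential Integral Equations, 22:339--356, 2009.

\bibitem{MT} M.~Mitrea and M.E.~Taylor. {\em Navier-Stokes equations on Lipschitz domains in Riemannian manifolds.} Math. Ann., 321:955--987, 2001.

\bibitem{Miura} T.-H.~Miura. {\em Navier-Stokes equations in a curved thin domain, Part II: global existence of a strong solution.} arXiv:2002.06347, 2020.

\bibitem{Pierfelice} V.~Pierfelice. {\em The incompressible Navier-Stokes equations on non-compact manifolds.} arXiv:1406.1644, 2014.

\bibitem{Rajala} T.~Rajala. {\em Local Poincar\'e inequalities from stable curvature conditions on metric spaces.} Calc. Var. Partial Differential Equations, 44:477--494, 2012.

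\bibitem{RS} G.~Raugel and G.R.~Sell. {\em Navier-Stokes equations on thin 3D domains. I. Global attractors and global regularity of solutions.} J. Amer. Math. Soc., 6:503--568, 1993.

\bibitem{Sturm} K.-T.~Sturm. {\em On the geometry of metric measure spaces. II.} Acta Math., 196:133--177, 2006.

\bibitem{Taylor} M.E.~Taylor. {\em Analysis on Morrey spaces and applications to Navier-Stokes and other evolution equations.} Comm. Partial Differential Equations, 17:1407--1456, 1992.

\end{thebibliography}
}
\end{document}
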